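\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assu}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\SB}{\mathsf{S}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exact entropy and information gain of the Gaussian kernel\\ at every length scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

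\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotics of three measures of complexity of the Gaussian kernel on a compact set $K\subset\R^d$ of positive volume: the metric entropy of its unit ball, the small ball exponent of its Gaussian field, and its maximum information gain. Let $\ell\le1$ be the length scale and let $L$ be the logarithm of a suitably normalized precision. As $L\to\infty$, all three quantities equal $(1+o(1))\,\ell^{-2(d+1)}\Psi_K(\ell^2L)$, uniformly in $\ell$. The function $\Psi_K$ is the Monge--Amp\`ere energy of an obstacle problem in $\CC^d$. When $\ell^2L\to0$ the formula depends on $K$ through its volume. When $\ell^2L\to\infty$ the leading constant is $2^d/(d+1)!$ for every $K$, and the first correction that involves $K$ is given by its transfinite diameter. In particular, the order of all three quantities is $L^{d+1}/\log^d(1+\ell\sqrt L)$ throughout.
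\end{abstract}

\section{Introduction}

The Gaussian, or squared exponential, kernel is a standard choice in kernel regression, nonparametric Bayesian inference and Bayesian optimization. Each of these subjects measures the size of the model in its own way. Learning theory uses covering numbers of the reproducing kernel Hilbert space (RKHS) \cite{Zhou02,SF}. Posterior contraction rates depend on small ball probabilities \cite{VZ}. Regret bounds are stated in terms of the maximum information gain \cite{SKKS}. In applications the length scale is tuned together with the sample size, so these quantities are needed as functions of two parameters.

This paper gives their exact asymptotics in both parameters. Consider the kernel
\begin{equation}\label{kernel}
k_\ell(x,y)=\exp\Big(-\frac{|x-y|^2}{2\ell^2}\Big)
\end{equation}
on a compact set $K\subset\R^d$, and suppose that functions are resolved to a precision of about $e^{-L}$. Two asymptotic descriptions are available. In the \emph{fixed domain} description, $\ell$ stays fixed and the RKHS looks like a space of polynomials of growing degree. In the \emph{increasing domain} description, the set $K/\ell$ becomes large and the RKHS looks like a space of band-limited functions. The two descriptions give different powers of $L$. We show that the parameter $t=\ell^2L$ decides between them, and we compute the limit when $t$ is of order one and neither description is accurate.

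\paragraph{Previous works.}
For a cube and a fixed length scale, Zhou \cite{Zhou02,Zhou03} placed the metric entropy between the powers $d/2$ and $d+1$ of $\log(1/\varepsilon)$. K\"uhn \cite{Kuhn} showed that its order is $(\log\frac1\varepsilon)^{d+1}/(\log\log\frac1\varepsilon)^d$, with different constants in the upper and lower bounds. For $d=1$ the same order was obtained for small ball probabilities by Aurzada, Ibragimov, Lifshits and van Zanten \cite{AILZ}. Van der Vaart and van Zanten \cite{VZ} proved the entropy bound $C\ell^{-d}(\log\frac1\varepsilon)^{d+1}$, which is uniform in $\ell$. Steinwart and Fischer \cite{SF} made the dependence of K\"uhn's upper bound on $\ell$ and $d$ explicit. For the information gain of $T$ observations, Srinivas et al.\ \cite{SKKS} proved the bound $O(\log^{d+1}T)$, and Iwazaki \cite{Iwazaki} gave refined upper bounds that track the length scale.

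More precise information is available in special situations. Widom \cite{Widom} found the logarithmic asymptotics of the eigenvalues of smooth convolution kernels on an interval. Karol' and Nazarov \cite{KN} treated tensor products and small balls in the $L^2$ norm. For boxes and fixed $\ell$, the leading constant below can be extracted from these works. The exponent $1+d/2$, which we find for small $\ell$, is what Szeg\H{o}'s limit theorem suggests. It was proved for heat kernels on compact manifolds by Castillo, Kerkyacharian and Picard \cite{CKP}. A related transition in the degree of polynomial approximation of the exponential function is due to Aggarwal and Alman \cite{AA}. To our knowledge, no asymptotic formula uniform in $\ell$ was known, nor was the dependence on a general set $K$.

Our method belongs to the pluripotential approach to Kolmogorov's entropy problem for bounded holomorphic functions; see Nivoche \cite{Nivoche}. The main external input is the theorem of Berman and Boucksom \cite{BB} on volumes of balls of polynomials. Finski \cite{Finski} has related exponentially small eigenvalues of Toeplitz operators on projective manifolds to envelopes of a similar kind.

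\paragraph{Overview of main results.}
The following statements hold for the entropy, the small ball exponent and the information gain, on every compact set of positive volume.
\begin{enumerate}
\item Each quantity is asymptotic to $\ell^{-2(d+1)}\Psi_K(\ell^2L)$ as $L\to\infty$, uniformly over $0<\ell\le1$. The function $\Psi_K$ is defined by an obstacle problem with obstacle $|\im z|^2$.
\item If $\ell^2L\to\infty$, and in particular if $\ell$ is fixed, the leading constant is $2^d/(d+1)!$. This closes the gap between K\"uhn's constants. We also identify the first correction that depends on $K$ and $\ell$. It involves only the ratio of the transfinite diameter of $K$ to $\ell$.
\item If $\ell^2L\to0$, each quantity is asymptotic to an explicit multiple of $|K|\ell^{-d}L^{1+d/2}$. Thus the bound of \cite{VZ} is too large by a factor of order at least $L^{d/2}$ in this regime.
\end{enumerate}
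The proofs compare all three quantities with one optimal design problem. Its optimality condition controls the supremum norm, so no regularity of $K$ is required.

\paragraph{Structure of the paper.}
Section \ref{form} defines the three quantities, the limiting objects and the design problem. Section \ref{design} gives the asymptotics of the design problem in each regime. Section \ref{main} transfers them to the three quantities and contains the main theorem. Section \ref{disc} describes the cases that are not covered. Appendix \ref{proofs} contains the proofs, and Appendix \ref{aux} collects auxiliary lemmas and quoted results.

\paragraph{Notation.}
The Lebesgue measure of $K$ is $|K|$, and $\|f\|_K=\sup_K|f|$. We fix $\rho\ge1$ with $K\subset\{|x|\le\rho\}$. The space of complex polynomials of degree at most $n$ on $\CC^d$ is $\mathcal P_n$. Its dimension is $N_n$, and $l_n=\sum_{|\alpha|\le n}|\alpha|$. The harmonic numbers are $h_j=1+\frac12+\dots+\frac1j$. For a positive trace class operator $A$ we put $\D(A)=\log\det(I+A)$. We abbreviate plurisubharmonic to psh, write $u^*$ for the upper semicontinuous regularization of $u$, and set $dd^c=\frac{i}{\pi}\partial\bar\partial$. Products of such currents are taken in the sense of Bedford and Taylor; see \cite{Klimek}. Constants $c,C$ and those implicit in $O(\cdot)$ and $\asymp$ depend only on $d$, $K$ and the noise level $\sigma$, unless further parameters have been fixed.

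\section{Problem formulation and limiting objects}\label{form}

\subsection{Three measures of complexity}

\begin{assu}\label{ass}
The set $K\subset\R^d$ is compact with $|K|>0$, and $0<\ell\le1$.
\end{assu}

This assumption is in force throughout. A fixed length scale larger than one is covered by rescaling $K$. Let $\mathcal H_\ell$ be the RKHS of \eqref{kernel}. Let $X$ be the centered Gaussian field with covariance $k_\ell$, and fix $\sigma>0$.

\begin{defn}\label{three}
Each of the following quantities comes with its own \emph{resolution} $L$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The \emph{entropy} $\Ent(\varepsilon)$ is the logarithm of the least number of $\|\cdot\|_K$-balls of radius $\varepsilon$ that cover the unit ball of $\mathcal H_\ell$. Here $L=\log(\ell^{d/2}/\varepsilon)$.
\item The \emph{small ball exponent} is $\SB(\varepsilon)=-\log\PP(\|X\|_K\le\varepsilon)$. Here $L=\log(1/\varepsilon)$.
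\item The \emph{maximum information gain} is
\[
\gamma_T=\max_{x_1,\dots,x_T\in K}\tfrac12\log\det\big(I+\sigma^{-2}[k_\ell(x_i,x_j)]_{i,j\le T}\big).
\]
Here $L=\frac12\log(T\ell^d/\sigma^2)$.
\end{enumerate}
\end{defn}

We use the abbreviations
\begin{equation}\label{abbr}
\kappa=\ell^{-2},\qquad M=\ell^{-d},\qquad t=L/\kappa,\qquad \tau=Me^{2L}.
\end{equation}
All limits are taken along arbitrary sequences of pairs $(\ell,L)$ with $L\to\infty$. The objects $d$, $K$ and $\sigma$ stay fixed.

\subsection{An obstacle problem and the transfinite diameter}

Put $\psi(z)=|\im z|^2$ on $\CC^d$. Then $|z|^2/2=\psi(z)+p(z)$, where $p(z)=\frac12\re\sum_jz_j^2$ is pluriharmonic. For $t>0$ let
\begin{equation}\label{obstacle}
U_t=\Big(\sup\big\{u:\ u\text{ psh on }\CC^d,\ u\le\psi\text{ on }\CC^d,\ u\le-t\text{ on }K\big\}\Big)^*.
\end{equation}

\begin{prop}\label{barrier}
The family in \eqref{obstacle} contains a continuous function $w_t$ that equals $\psi$ wherever $\dist(z,K)\ge\sqrt{2t}$. Consequently $U_t$ is a locally bounded psh function, and $\psi-U_t$ has compact support.
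\end{prop}

\begin{defn}
The \emph{profile} of $K$ is the function
\begin{equation}\label{profile}
\Psi_K(t)=\frac1{(d+1)!}\sum_{j=0}^d\int_{\CC^d}(\psi-U_t)\,(dd^cU_t)^j\wedge(dd^c\psi)^{d-j},\qquad t>0 .
\end{equation}
\end{defn}

Let $V_n$ be the maximum of $|\det[x_i^\alpha]_{i\le N_n,\,|\alpha|\le n}|$ over $x_1,\dots,x_{N_n}\in K$. Maximizers are called Fekete points. By a theorem of Zaharjuta \cite{Zah}, the \emph{transfinite diameter}
\begin{equation}\label{td}
\delta(K)=\lim_{n\to\infty}V_n^{1/l_n}
\end{equation}
exists. It is positive by Lemma \ref{coef}. For example, $\delta([0,1]^d)=1/4$.

\subsection{The design functional}

Write $k_x=k_\ell(x,\cdot)$. For a finite measure $\mu$ on $K$, let $A_\mu=\int k_x\otimes k_x\,d\mu(x)$. This is a positive operator on $\mathcal H_\ell$ with trace $\mu(K)$.

\begin{defn}
With $\tau$ as in \eqref{abbr}, the \emph{design functional} is
\[
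G_\ell(L)=\max_{\mu(K)=\tau}\tfrac12\D(A_\mu).
\]
\end{defn}

This is the information gain when a total precision $\tau$ may be spread over $K$ in arbitrary proportions. It is nondecreasing in $L$, and the maximum is attained by Lemma \ref{KW}.

\section{Growth rate of the design functional}\label{design}

We treat the three possible limits of $t=\ell^2L$ in turn.

\subsection{Growth rate in the fixed domain regime}

\begin{thm}\label{fixed}
If $t\to\infty$, then
\begin{equation}\label{fixedeq}
G_\ell(L)=\frac{2^d}{(d+1)!}\;L^{d+1}\left[\log\frac{2t}{\delta(K)^2\log t}-h_{d+1}+o(1)\right]^{-d}.
\end{equation}
\end{thm}

The theorem allows $\ell$ to tend to zero, provided that it does so more slowly than $L^{-1/2}$. The proof shows that the relevant part of $\mathcal H_\ell$ consists of polynomials of degree about $2L/\log t$, multiplied by a Gaussian factor.

\subsection{Growth rate in the increasing domain regime}

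\begin{thm}\label{incr}
If $L\to\infty$ and $t\to0$, then
\begin{equation}\label{increq}
G_\ell(L)=(c_d+o(1))\,|K|\,\ell^{-d}L^{1+d/2},\qquad c_d=\frac1{\pi^{d/2}\,\Gamma(2+d/2)} .
\end{equation}
\end{thm}

Here the relevant frequencies are those below $2\sqrt L/\ell$. The boundary of $K$ affects a layer of width about $\ell\sqrt L=\sqrt t$, which explains the condition on $t$.

\subsection{Growth rate in the critical regime}

\begin{thm}\label{crit}
If $L\to\infty$ and $t\to t_0\in(0,\infty)$, then
\begin{equation}\label{criteq}
G_\ell(L)=\ell^{-2(d+1)}\big(\Psi_K(t_0)+o(1)\big).
\end{equation}
\end{thm}

Theorems \ref{fixed} and \ref{incr} place no restriction on how slowly $t$ moves. They therefore determine the behavior of $\Psi_K$ at both ends, and the three regimes combine into one formula.

\begin{cor}\label{unif}
The function $\Psi_K$ is positive, nondecreasing and continuous on $(0,\infty)$. It satisfies
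\begin{align*}
\Psi_K(t)&=(c_d+o(1))\,|K|\,t^{1+d/2} &&\text{as } t\to0,\\
\Psi_K(t)&=\frac{2^d}{(d+1)!}\;t^{d+1}\left[\log\frac{2t}{\delta(K)^2\log t}-h_{d+1}+o(1)\right]^{-d}&&\text{as } t\to\infty .
\end{align*}
Moreover $G_\ell(L)=(1+o(1))\,\ell^{-2(d+1)}\Psi_K(\ell^2L)$ as $L\to\infty$, uniformly in $\ell\le1$. In particular, for large $L$,
\begin{equation}\label{crude}
cML^{1+d/2}\le G_\ell(L)\le CML^{d+1}.
\end{equation}
\end{cor}

The results of this section are proved in Appendix \ref{proofs3}.

\section{Growth rate of entropy, small ball exponent and information gain}\label{main}

The next proposition reduces the three quantities to the design functional. Its errors do not depend on $\ell$.

\begin{prop}\label{compare}
Let $Q$ be any of $\Ent(\varepsilon)$, $\SB(\varepsilon)$ and $\gamma_T$, and let $L$ be its resolution. There are constants $C$ and $L_0$ such that, for all $L\ge L_0$ and $\ell\le1$,
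\[
(1-C/L)\,G_\ell(L-C\log L)\le Q\le(1+C/L)\,G_\ell(L+C\log L).
\]
\end{prop}

\begin{thm}\label{mainthm}
Let $Q$ and $L$ be as in Proposition \ref{compare}. Then
\[
Q=(1+o(1))\,\ell^{-2(d+1)}\,\Psi_K(\ell^2L)\qquad\text{as }L\to\infty,\text{ uniformly in }0<\ell\le1 .
\]
Formulas \eqref{fixedeq}, \eqref{increq} and \eqref{criteq} hold in their respective regimes with $Q$ in place of $G_\ell(L)$. For all sufficiently large $L$ and all $\ell\le1$,
\begin{equation}\label{order}
Q\asymp\frac{L^{d+1}}{\log^d(1+\ell\sqrt L)} .
\end{equation}
\end{thm}

The proofs are in Appendix \ref{proofs4}. We record three consequences.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For $K=[0,1]^d$ and fixed $\ell$,
\begin{align*}
\Ent(\varepsilon)&=\frac{2^d\,(\log\frac1\varepsilon)^{d+1}}{(d+1)!}\left[\log\frac{32\,\ell^2\log\frac1\varepsilon}{\log\log\frac1\varepsilon}-h_{d+1}+o(1)\right]^{-d},\\
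\gamma_T&=\frac{(\log T)^{d+1}}{2\,(d+1)!}\left[\log\frac{16\,\ell^2\log T}{\log\log T}-h_{d+1}+o(1)\right]^{-d}.
\end{align*}
The first formula also holds for $\SB(\varepsilon)$.
\item For fixed $\ell$, the leading term depends on neither $K$ nor $\ell$. So the factor $\ell^{-d}$ of the uniform upper bounds is absent from the true asymptotic constant. Enlarging $K$ by a fixed factor changes $Q$ by a relative amount of order $1/\log L$.
\item Rescaled Gaussian priors use a length scale that is a positive power of $\varepsilon$. Then $t\to0$, and
\[
\SB(\varepsilon)=(c_d+o(1))\,|K|\,\ell^{-d}\big(\log\tfrac1\varepsilon\big)^{1+d/2}.
\]
\end{enumerate}

\begin{rem}
At each fixed $t$, the profile involves more of the geometry of $K$ than its two limits do. For instance, Corollary \ref{unif} shows that two sets have different profiles if they differ in volume or in transfinite diameter.
\end{rem}

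\section{Discussion}\label{disc}

The following cases lie outside our results.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item We require $L\to\infty$. This excludes covering radii $\varepsilon$ of order $\ell^{d/2}$ or larger, and designs with boundedly many observations per cube of side $\ell$.
\item We require $|K|>0$. For submanifolds and fractal sets, the normalization $M=\ell^{-d}$ and the asymptotics at both ends would have to change.
\item The proof of Theorem \ref{crit} uses the polynomial structure of the Gaussian RKHS. For a spectral density $\exp(-|\omega|^\beta)$ with $\beta>1$, we expect an analogous theorem whose obstacle is a multiple of $|\im z|^{\beta/(\beta-1)}$. We have not proved this.
\end{enumerate}

\appendix

\section{Proofs}\label{proofs}

Expanding $e^{\kappa x\cdot y}$ gives the standard orthonormal basis of $\mathcal H_\ell$,
\[
e_\alpha(x)=\sqrt{\kappa^{|\alpha|}/\alpha!}\;x^\alpha e^{-\kappa|x|^2/2},\qquad\alpha\in\mathbb N_0^d .
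\]
To $F=\sum c_\alpha z^\alpha\in\mathcal P_n$ we associate
\[
f(z)=F(z)\exp\Big(-\frac\kappa2\sum_jz_j^2\Big),\qquad \|F\|^2=\sum_\alpha|c_\alpha|^2\,\alpha!\,\kappa^{-|\alpha|}.
\]
Thus $\|F\|$ is the norm of $f$ in the complexification of $\mathcal H_\ell$. When the degree $n$ is understood, $B_\mu$ denotes the matrix $[\int e_\alpha e_\beta\,d\mu]_{|\alpha|,|\beta|\le n}$. It is a compression of $A_\mu$, and it represents the Hermitian form $F\mapsto\int|f|^2d\mu$.

\subsection{Proofs for Section \ref{form}}

\begin{proof}[Proof of Proposition \ref{barrier}]
Let $Z=\{\zeta\in\CC^d:\dist(\zeta,K)\ge\sqrt{2t}\}$. For $\zeta\in Z$, the function $\psi(z)-|z-\zeta|^2/2$ is pluriharmonic. It is at most $\psi$ everywhere and at most $-t$ on $K$. The supremum over $\zeta\in Z$ is
\[
w_t(z)=\psi(z)-\tfrac12\dist(z,Z)^2 .
\]
This function is continuous, hence psh, and it equals $\psi$ on $Z$. Finally, $w_t\le U_t\le\psi$.
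\end{proof}

\subsection{Proofs for Section \ref{design}}\label{proofs3}

\begin{proof}[Proof of Theorem \ref{fixed}]
Put $\beta(j)=L-\frac j2\log(j/\kappa)$. Let $m>\kappa$ be the real root of $\beta$, and let $\Lambda=\log(m/\kappa)$. Then $m=2L/\Lambda$ and $\Lambda e^\Lambda=2t$. Hence
\begin{equation}\label{Lam}
\Lambda=\log\frac{2t}{\log t}+o(1)\to\infty,\qquad\kappa=o(m),\qquad\Lambda\le\log m .
\end{equation}
Eventually $\Lambda/4\le-\beta'\le\Lambda$ on $[m/2,m]$, and $-\beta'\ge\Lambda/2$ on $[m,\infty)$. Let $C_0$ be a large constant, to be chosen below, and set
\[
n=\lfloor m(1-C_0/\Lambda)\rfloor,\qquad N=N_n .
\]
Then $C_0m/4\le\beta(n)\le C_0m+\Lambda$. We will use the bounds $(j/(ed))^j\le\alpha!\le j^j$ for $|\alpha|=j$.

\emph{Step 1: degrees above $n$.} Let $\mu(K)=\tau$ and $|\alpha|=j>n$. Since $\kappa\le j$,
\[
\int e_\alpha^2\,d\mu\le\tau\,\frac{(\kappa\rho^2)^j}{\alpha!}\le\exp\big(2\beta(j)+C_1j\big),
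\]
where $C_1$ does not depend on $C_0$. There are $O(m^d/\Lambda)$ indices with $n<j\le m(1+C_0/\Lambda)$, and for each of them the exponent is $O(m)$. For larger $j$ we have $2\beta(j)\le-(j-m)\Lambda\le-C_0j/2$. The exponent is then at most $-j$, provided $C_0\ge2C_1+2$. Lemma \ref{det}(b) gives, uniformly in $\mu$,
\begin{equation}\label{trunc}
\D(B_\mu)\le\D(A_\mu)\le\D(B_\mu)+O(m^{d+1}/\Lambda).
\end{equation}

\emph{Step 2: degrees up to $n$.} Let $\nu$ put mass $\tau/N$ at each of $N$ Fekete points $x_i$. We claim that $B_\nu\succeq I$.

The Lagrange polynomials of the $x_i$ are bounded by one on $K$. So $\|F\|_K\le\sum_i|F(x_i)|$ for $F\in\mathcal P_n$, and
\[
\int|f|^2d\nu\ge\tau e^{-\kappa\rho^2}N^{-2}\|F\|_K^2 .
\]
By Lemma \ref{coef}, $\|F\|^2\le NC^{2n}(n/\kappa)^n\|F\|_K^2$. Therefore
\[
\int|f|^2d\nu\ge\exp(2\beta(n)-C_2m)\,\|F\|^2,
\]
where $C_2$ does not depend on $C_0$. The claim follows if $C_0\ge2C_2$.

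For every $\mu$ of mass $\tau$ we now have $I+B_\mu\preceq B_{\mu+\nu}$. We use the identity
\[
\det B_\lambda=\frac1{N!}\int\det[e_\alpha(y_i)]^2\,d\lambda^{\otimes N}(y).
\]
With $W=V_n^2\prod_{|\alpha|\le n}\kappa^{|\alpha|}/\alpha!$, it gives
\[
\det(I+B_\mu)\le(2\tau)^NW,\qquad\det(I+B_\nu)\ge\det B_\nu\ge(\tau/N)^Ne^{-N\kappa\rho^2}W .
\]
The terms $N\log N$, $N\log M$ and $N\kappa$ are all $o(m^{d+1})$. Together with \eqref{trunc}, this yields
\[
G_\ell(L)=NL+\tfrac12\log W+o(m^{d+1}).
\]

\emph{Step 3: evaluation.} Put $c_K=h_{d+1}+2\log\delta(K)$. By \eqref{td} and Lemma \ref{sums}, $G_\ell(L)=J(n)+o(m^{d+1})$, where
\[
J(s)=\frac{Ls^d}{d!}-\frac{d\,s^{d+1}}{2(d+1)!}\Big(\log\frac s\kappa-c_K\Big).
\]
On $[n,m]$ we have $J'(s)=\frac{s^{d-1}}{(d-1)!}(\beta(s)+O(s))=O(m^d)$. Since $m-n=o(m)$, we may replace $J(n)$ by $J(m)$. Using $L=m\Lambda/2$, we obtain
\[
G_\ell(L)=\frac{m^{d+1}}{2(d+1)!}\big(\Lambda+dc_K+o(1)\big)=\frac{2^dL^{d+1}}{(d+1)!}\big(\Lambda-c_K+o(1)\big)^{-d}.
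\]
By \eqref{Lam}, this is \eqref{fixedeq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{incr}]
After rescaling, we work with the kernel $k_1$ on $K'=K/\ell$, which has volume $M|K|$. Convolution with $k_1$ is an operator $\mathcal C$ on $L^2(\R^d)$ with symbol $S(\omega)=(2\pi)^{d/2}e^{-|\omega|^2/2}$. For fixed $a>0$, substitute $\omega=2\sqrt L\,\xi$. Dominated convergence gives
\begin{equation}\label{szego}
\frac1{L^{1+d/2}}\int\tfrac12\log\big(1+ae^{2L}S(\omega)\big)\frac{d\omega}{(2\pi)^d}\longrightarrow\frac1{\pi^d}\int(1-|\xi|^2)_+\,d\xi=c_d .
\end{equation}

\emph{Lower bound.} Let $\mu$ be uniform on $K'$ with mass $\tau$. Let $(u_j)$ be an orthonormal basis of $L^2(K')$ that diagonalizes the compression of $\mathcal C$. The function $\chi(s)=\frac12\log(1+e^{2L}s/|K|)$ is concave. By Jensen's inequality and the identity $\sum_j|\hat u_j(\omega)|^2=|K'|$,
\[
\tfrac12\D(A_\mu)=\sum_j\chi\big(\langle\mathcal Cu_j,u_j\rangle\big)\ge\sum_j\int\chi(S)\,|\hat u_j|^2\frac{d\omega}{(2\pi)^d}=M|K|\int\chi(S)\frac{d\omega}{(2\pi)^d}.
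\]
Now apply \eqref{szego}.

\emph{Upper bound.} Fix $\eta>0$, and let $J_\eta$ be the number of cubes of the grid $\eta\mathbb Z^d$ that meet $K$. Since $K$ is compact, $J_\eta\eta^d\to|K|$ as $\eta\to0$. Any design splits into $J_\eta$ measures, each of mass at most $\tau$ and supported in a cube of side $\eta/\ell$. By Lemma \ref{det}(a), it suffices to prove, uniformly over such measures $\mu$, that
\begin{equation}\label{onecube}
\tfrac12\D(A_\mu)\le(c_d+o(1))\,\eta^dML^{1+d/2}.
\end{equation}

Let $\Omega$ be the concentric cube of side $b=\eta/\ell+2\sqrt L$. Since $t\to0$, we have $b=(1+o(1))\eta/\ell$. The functions $g_x(u)=(2/\pi)^{d/4}e^{-|u-x|^2}$ satisfy $\langle g_x,g_y\rangle_{L^2}=k_1(x,y)$ and $|\hat g_x|^2=S$. So $A_\mu$ has the same nonzero spectrum as $\int g_x\otimes g_x\,d\mu$. Write
\[
g_x=q_x+r_x,\qquad q_x=\mathbf 1_\Omega\sum_{j\in\mathbb Z^d}g_x(\cdot+bj).
\]
The function $g_x^2$ is the density of $N(x,I/4)$. For $x$ in the support of $\mu$ and $j\ne0$, the cube $\Omega+bj$ lies in a half-space at distance at least $\sqrt L+(|j|_\infty-1)b$ from $x$. Hence
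\[
\|r_x\|_{L^2}\le2\sum_{j\ne0}\|g_x\|_{L^2(\Omega+bj)}\le Ce^{-L}.
\]
In the Fourier basis of $L^2(\Omega)$, the coefficient of $q_x$ at the frequency $\omega\in\frac{2\pi}b\mathbb Z^d$ has squared modulus $b^{-d}S(\omega)$. Also $g_x\otimes g_x\preceq2q_x\otimes q_x+2r_x\otimes r_x$ and $\tau b^{-d}\le\eta^{-d}e^{2L}$. Lemma \ref{det} therefore gives
\[
\tfrac12\D(A_\mu)\le\sum_{\omega\in\frac{2\pi}b\mathbb Z^d}\tfrac12\log\big(1+2\eta^{-d}e^{2L}S(\omega)\big)+CM .
\]
The summand decreases in $|\omega|$. So the sum is at most $(b/2\pi)^d$ times the integral of the summand with $|\omega|$ replaced by $(|\omega|-\pi\sqrt d/b)_+$. As $b\to\infty$, this replacement does not change the limit in \eqref{szego}. This proves \eqref{onecube}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Here $\kappa\to\infty$ and $\sqrt\tau=e^{\kappa t_0+o(\kappa)}$. Fix $R>\rho+\sqrt{2t_0}+1$ so large that $R^2\log(R^2/(e\rho^2))>2t_0$. Let $\mathbb B$ be the closed ball of radius $R$ in $\CC^d$, and put
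\[
n=\lceil R^2\kappa\rceil,\qquad N=N_n,\qquad\text{so that}\quad nN=(1+o(1))\frac{(R^2\kappa)^{d+1}}{d!}.
\]

\emph{Step 1: truncation.} For $x\in K$, the sum $\sum_{|\alpha|>n}e_\alpha(x)^2$ is the probability that a Poisson variable with mean $\kappa|x|^2$ exceeds $n$. It is at most $(e\rho^2/R^2)^{R^2\kappa}=o(1/\tau)$. By Lemma \ref{det}(b),
\[
G_\ell(L)=\max_{\mu(K)=\tau}\tfrac12\D(B_\mu)+o(1).
\]

\emph{Step 2: passage to supremum norms.} Let $\mu$ attain this maximum, and set $\|F\|_\mu^2=\|F\|^2+\int|f|^2d\mu$ on $\mathcal P_n$. Since $\mathcal P_n$ is a complex space,
\[
\det(I+B_\mu)=\frac{\vol\{\|F\|\le1\}}{\vol\{\|F\|_\mu\le1\}} .
\]
Lemma \ref{KW} and the Cauchy--Schwarz inequality give $\tau\|f\|_K^2\le N\|F\|_\mu^2$. Thus
\begin{equation}\label{equiv}
N^{-1/2}\max\big(\|F\|,\sqrt\tau\,\|f\|_K\big)\le\|F\|_\mu\le\sqrt2\max\big(\|F\|,\sqrt\tau\,\|f\|_K\big).
\end{equation}
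Define
\[
\|F\|_{(1)}=\sup_{\mathbb B}|F|e^{-\kappa|z|^2/2}=\sup_{\mathbb B}|f|e^{-\kappa\psi},\qquad\|F\|_{(2)}=\max\big(\|F\|_{(1)},\,e^{\kappa t_0}\|f\|_K\big).
\]
By Cauchy--Schwarz, $\|F\|_{(1)}\le\|F\|$. For the converse, monomials are orthogonal on $\mathbb B$ with respect to the weight $e^{-\kappa|z|^2}$, and
\[
(\kappa/\pi)^d\int_{\mathbb B}|z^\alpha|^2e^{-\kappa|z|^2}dz=\|z^\alpha\|^2\;\PP\big(\Gamma_{|\alpha|+d}\le R^2\kappa\big).
\]
Here $\Gamma_j$ is a sum of $j$ independent standard exponential variables. By the central limit theorem, the probability is eventually at least $1/3$ for all $|\alpha|\le n$. Hence $\|F\|\le C_R\,\kappa^{d/2}\|F\|_{(1)}$.

Changing a norm by a factor between $1/\theta$ and $\theta$ changes the logarithm of the volume of its unit ball by at most $2N\log\theta$. All the factors above, including those in \eqref{equiv}, are $e^{o(\kappa)}$. Therefore
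\begin{equation}\label{volratio}
G_\ell(L)=\frac12\log\frac{\vol\{\|F\|_{(1)}\le1\}}{\vol\{\|F\|_{(2)}\le1\}}+o(\kappa^{d+1}).
\end{equation}

\emph{Step 3: the volume ratio.} On $\mathbb B$ consider the weights
\[
\phi_1=R^{-2}|z|^2/2,\qquad\phi_2=R^{-2}\big(|z|^2/2-t_0\mathbf 1_K\big).
\]
Up to bounded factors, $\|F\|_{(i)}=\sup_{\mathbb B}|F|e^{-n\phi_i}$. Let $v_i=v_{\mathbb B,\phi_i}$ be the envelopes defined in \eqref{env}.

The weight $\phi_2$ is discontinuous, so we separate $K$ from the rest of the ball. For $0<r<1$, let $K^r$ be the open $r$-neighborhood of $K$ in $\CC^d$, and put $E_r=K\cup(\mathbb B\setminus K^r)$. This set is compact and has interior points, and $\phi_2$ is continuous on it. We have $\psi\le r^2$ on $\partial K^r$ and $\psi\ge0$ everywhere. The maximum principle for $f$ on $K^r$ shows that replacing $\mathbb B$ by $E_r$ changes $\|F\|_{(2)}$ by a factor of at most $e^{\kappa r^2}$. If $u$ is a competitor for $v_{E_r,\phi_2}$, the same principle applies to $R^2u-p$ and gives
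\[
v_2\le v_{E_r,\phi_2}\le v_2+r^2/R^2 .
\]
Apply Theorem \ref{BBthm} to $(\mathbb B,\phi_1)$ and $(E_r,\phi_2)$, and then let $r\to0$. By \eqref{volratio} and the properties of $\mathcal E$ listed before that theorem,
\begin{equation}\label{energy}
\kappa^{-(d+1)}G_\ell(L)\longrightarrow\frac{R^{2(d+1)}}{d!}\,\mathcal E(v_1,v_2).
\end{equation}

\emph{Step 4: the envelopes.} The function equal to $\phi_1$ on $\mathbb B$ and to $\frac12+\log(|z|/R)$ outside $\mathbb B$ is convex and increasing in $\log|z|$. It is therefore psh. By the maximum principle it dominates every competitor for $v_1$, so it equals $v_1$. We claim that
\begin{equation}\label{ident}
R^2v_2=U_{t_0}+p\ \text{ on }\mathbb B,\qquad v_2=v_1\ \text{ outside }\mathbb B .
\end{equation}
The function $w=w_{t_0}$ of Proposition \ref{barrier} equals $\psi$ near $\partial\mathbb B$. Let $u$ be a competitor in \eqref{obstacle}. Then $R^{-2}(\max(u,w)+p)$ equals $\phi_1$ near $\partial\mathbb B$. Extended by $v_1$ outside $\mathbb B$, it is a competitor for $v_2$. Conversely, let $u$ be a competitor for $v_2$. Then $\max(R^2u-p,w)$ on $\mathbb B$, extended by $\psi$ outside $\mathbb B$, is a competitor in \eqref{obstacle}. Together with $v_2\le v_1$, this proves \eqref{ident}.

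Thus $v_1-v_2=R^{-2}(\psi-U_{t_0})$, and this difference is supported in the interior of $\mathbb B$. Since $dd^cp=0$, comparison with \eqref{profile} gives
\[
\mathcal E(v_1,v_2)=d!\,R^{-2(d+1)}\,\Psi_K(t_0).
\]
Substituting this in \eqref{energy} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unif}]
By Theorem \ref{crit}, $\Psi_K(t)$ is the limit of $\kappa^{-(d+1)}G_\ell(\kappa t)$ as $\kappa\to\infty$. In particular it is nondecreasing. Given any positive sequences $t_j$ and $\epsilon_j$, we can choose $\kappa_j=\ell_j^{-2}\ge1$ such that $L_j=\kappa_jt_j\ge j$ and
\[
\big|\kappa_j^{-(d+1)}G_{\ell_j}(L_j)-\Psi_K(t_j)\big|\le\epsilon_j .
\]
Let $\epsilon_j$ tend to zero sufficiently fast. If $t_j\to t_0\in(0,\infty)$, Theorem \ref{crit} gives $\Psi_K(t_j)\to\Psi_K(t_0)$. If $t_j\to0$ or $t_j\to\infty$, Theorems \ref{incr} and \ref{fixed} give the two expansions. Positivity follows from monotonicity and the expansion at zero.

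Any sequence of pairs $(\ell,L)$ with $L\to\infty$ has a subsequence along which $t$ converges in $[0,\infty]$. Along it, $G_\ell(L)/(\kappa^{d+1}\Psi_K(t))\to1$ by the three theorems and the properties just proved. This gives the uniform statement.

These properties also imply
\begin{equation}\label{psiorder}
\Psi_K(t)\asymp\frac{t^{d+1}}{\log^d(1+\sqrt t)}\qquad\text{on }(0,\infty).
\end{equation}
Finally, \eqref{crude} follows from $\ell\log2\le\log(1+\ell\sqrt L)\le\ell\sqrt L$ for $L\ge1$.
\end{proof}

\subsection{Proofs for Section \ref{main}}\label{proofs4}

\begin{proof}[Proof of Proposition \ref{compare}]
By \eqref{crude}, an additive error $O(M)$ is a relative error $O(1/L)$. For a measure $\mu$ on $K$, write $s_\mu(x)=\langle k_x,(I+A_\mu)^{-1}k_x\rangle$. This number lies in $[0,1]$.

\emph{Information gain.} A design corresponds to the measure $\sigma^{-2}\sum_i\delta_{x_i}$, whose mass is $T/\sigma^2=\tau$. Hence $\gamma_T\le G_\ell(L)$.

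For the lower bound we use the greedy design, as in \cite{SKKS}. Put $\nu_i=\sigma^{-2}\sum_{j\le i}\delta_{x_j}$, where $x_i$ maximizes $s_{\nu_{i-1}}$ on $K$. Let $\bar s=\max_Ks_{\nu_T}$. The functions $s_{\nu_i}$ decrease with $i$, so
\[
2\gamma_T\ge\D(A_{\nu_T})=\sum_{i\le T}\log\big(1+\sigma^{-2}s_{\nu_{i-1}}(x_i)\big)\ge T\bar s\log(1+\sigma^{-2}).
\]
Let $\mu$ have mass $\tau/L^2$. By Lemma \ref{det}(a),
\[
\D(A_\mu)\le\D(A_{\nu_T}+A_\mu)\le2\gamma_T+\tau\bar s/L^2\le2\gamma_T(1+C/L^2).
\]
Thus $G_\ell(L-\log L)\le(1+C/L^2)\gamma_T$.

\emph{Small ball exponent.} Write $X=\sum_\alpha\xi_\alpha e_\alpha$ with independent standard normal coefficients. For every $\mu$,
\begin{equation}\label{laplace}
\EE\exp\Big(-\frac12\int X^2d\mu\Big)=e^{-\D(A_\mu)/2}.
\end{equation}
Let $\mu$ be optimal for $G_\ell(L)$, and restrict the expectation to the event $\|X\|_K\le\varepsilon=e^{-L}$. This gives $\SB(\varepsilon)\ge G_\ell(L)-M/2$.

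For the upper bound, let $\mu$ be optimal for $G_\ell(L')$, where $L'=L+(d+2)\log L$. Let $\tilde\PP$ be the probability measure whose density is proportional to the integrand in \eqref{laplace}. That integrand is at most one, so
\begin{equation}\label{tilt}
\PP(\|X\|_K\le\varepsilon)\ge e^{-G_\ell(L')}\,\tilde\PP(\|X\|_K\le\varepsilon).
\end{equation}
Under $\tilde\PP$, the field is centered Gaussian with covariance $\langle k_x,(I+A_\mu)^{-1}k_y\rangle$. Its increments have standard deviation at most $|x-y|/\ell$. By Lemma \ref{KW} and \eqref{crude}, its standard deviation on $K$ is at most
\[
\eta=CL^{(d+1)/2}e^{-L'}.
\]
Cover $K$ by at most $CM$ cubes of side $\ell$. On the part of $K$ in one cube, Dudley's entropy bound gives
\[
\tilde\EE\sup|X|\le C\eta\sqrt{\log(e/\eta)}\le CL^{-(d+2)/2}\varepsilon\le\varepsilon/2
\]
for large $L$. So each of these suprema is at most $\varepsilon$ with probability at least $1/2$. Theorem \ref{gauss}(a) gives $\tilde\PP(\|X\|_K\le\varepsilon)\ge2^{-CM}$. By \eqref{tilt}, $\SB(\varepsilon)\le G_\ell(L')+CM$.

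\emph{Entropy.} Now $\varepsilon=e^{-L}/\sqrt M$. The first inequality of Theorem \ref{gauss}(b), with $a=\sqrt M$, gives
\[
\Ent(\varepsilon)\le\SB(e^{-L}/2)+M/2 .
\]
Next put $\eta=L^{d+1}e^{-L}$. The small ball estimate and \eqref{crude} give $\SB(\eta)\le CML^{d+1}$. Hence $\eta/\sqrt{2\SB(\eta)}\ge\varepsilon$ for large $L$. The second inequality of Theorem \ref{gauss}(b) yields
\[
\Ent(\varepsilon)\ge\SB(2L^{d+1}e^{-L})-\log2 .
\]
The assertion for $\Ent$ now follows from the one for $\SB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Proposition \ref{compare} changes $L$ by a factor $1+O(L^{-1}\log L)$ and introduces a further factor $1+O(1/L)$. These changes do not affect \eqref{increq} or \eqref{criteq}. In \eqref{fixedeq} the bracket is $O(\log L)$, because $t\le L$. So a relative error $o(1/\log L)$ is absorbed by the term $o(1)$ inside the bracket. Hence all three formulas hold for $Q$.

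The subsequence argument in the proof of Corollary \ref{unif} now gives the uniform formula for $Q$, and \eqref{order} follows from \eqref{psiorder}.
\end{proof}

\section{Auxiliary results}\label{aux}

The first two lemmas are standard. We include their short proofs.

\begin{lem}\label{det}
Let $A$ and $B$ be positive trace class operators.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $0\le\D(A+B)-\D(A)\le\min\{\D(B),\,\tr((I+A)^{-1}B)\}$.
\item If $\Pi$ is an orthogonal projection and $(u_j)$ is an orthonormal basis of its kernel, then
\[
\D(\Pi A\Pi)\le\D(A)\le\D(\Pi A\Pi)+\sum_j\log\big(1+\langle Au_j,u_j\rangle\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The difference in (a) equals $\D(B')$, where $B'=B^{1/2}(I+A)^{-1}B^{1/2}$. We have $0\preceq B'\preceq B$ and $\D(B')\le\tr B'$. For (b), apply (a) to the decomposition
\[
A=A^{1/2}\Pi A^{1/2}+\sum_jA^{1/2}u_j\otimes A^{1/2}u_j .
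\]
Its first term has the same nonzero spectrum as $\Pi A\Pi$.
\end{proof}

The next lemma is the optimality condition of Kiefer and Wolfowitz \cite{KWo}, in a regularized form.

\begin{lem}\label{KW}
Let $x\mapsto a_x$ be a continuous map from $K$ into a Hilbert space of dimension $N\le\infty$, and put $A_\mu=\int a_x\otimes a_x\,d\mu$. Then $\D(A_\mu)$ attains its maximum over measures of mass $\tau$. Every maximizer satisfies
\[
\tau\,\langle a_x,(I+A_\mu)^{-1}a_x\rangle\le\min\{N,\D(A_\mu)\}\qquad\text{for all }x\in K .
\]
\end{lem}

\begin{proof}
The map $\mu\mapsto A_\mu$ is continuous from the weak topology to the trace norm, so a maximizer exists. Differentiate along $(1-s)\mu+s\tau\delta_x$ at $s=0$. This bounds the left side by
\[
\tr\big((I+A_\mu)^{-1}A_\mu\big)=\sum_j\frac{\lambda_j}{1+\lambda_j},
\]
where $\lambda_j$ are the eigenvalues of $A_\mu$. Each term is at most $\min\{1,\log(1+\lambda_j)\}$.
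\end{proof}

\begin{lem}\label{coef}
There is a constant $C$ such that, for all $n$ and $F\in\mathcal P_n$, every coefficient of $F$ has modulus at most $C^n\|F\|_K$. Moreover $\delta(K)\ge1/C$.
\end{lem}

\begin{proof}
A subset of $\R^d$ of positive Lebesgue measure is not pluripolar in $\CC^d$. The Bernstein--Walsh inequality \cite[Chapter 5]{Klimek} therefore gives $|F|\le C^n\|F\|_K$ on the unit polydisc. Cauchy's estimates give the first claim.

For the second, order the monomials by degree and choose points successively to maximize the Vandermonde determinant. Adding $z^\alpha$ multiplies the determinant by the norm on $K$ of a polynomial of degree $|\alpha|$ that has a coefficient equal to one. Hence $V_n\ge C^{-l_n}$.
\end{proof}

\begin{lem}\label{sums}
As $n\to\infty$, we have $N_n=n^d/d!+O(n^{d-1})$, $\;l_n=d\,n^{d+1}/(d+1)!+O(n^d)$, and
\[
\sum_{|\alpha|\le n}\log\alpha!=\frac{d\,n^{d+1}}{(d+1)!}\big(\log n-h_{d+1}\big)+O(n^d\log n).
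\]
\end{lem}

\begin{proof}
Use Stirling's formula and compare the sums with integrals over $n\Delta$, where $\Delta=\{a\ge0:\sum_ia_i\le1\}$. The required beta integrals are
\[
\int_\Delta da=\frac1{d!},\qquad\int_\Delta a_1\,da=\frac1{(d+1)!},\qquad\int_\Delta a_1\log a_1\,da=\frac{1-h_{d+1}}{(d+1)!}.\qedhere
\]
\end{proof}

We finish with the quoted results. For a compact nonpluripolar set $E\subset\CC^d$ and a bounded function $\phi$ on $E$, let
\begin{equation}\label{env}
v_{E,\phi}=\Big(\sup\big\{u:\ u\text{ psh on }\CC^d,\ u\le\log^+|z|+O(1),\ u\le\phi\text{ on }E\big\}\Big)^* .
\end{equation}
This is a psh function that differs from $\log^+|z|$ by a bounded amount. For two such functions put
\[
\mathcal E(u,v)=\frac1{d+1}\sum_{j=0}^d\int(u-v)\,(dd^cu)^j\wedge(dd^cv)^{d-j}.
\]
Each measure in this sum has mass one, so $|\mathcal E(u,v)|\le\sup|u-v|$. Also $\mathcal E(u,v)+\mathcal E(v,w)=\mathcal E(u,w)$; see \cite{BB}. The following is Theorem A of \cite{BB} for the hyperplane bundle on projective space.

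\begin{thm}[Berman and Boucksom]\label{BBthm}
For $i=1,2$, let $E_i\subset\CC^d$ be compact and nonpluripolar, and let $\phi_i$ be continuous on $E_i$. Then
\[
\lim_{n\to\infty}\frac1{2nN_n}\log\frac{\vol\{F\in\mathcal P_n:|F|\le e^{n\phi_1}\text{ on }E_1\}}{\vol\{F\in\mathcal P_n:|F|\le e^{n\phi_2}\text{ on }E_2\}}=\mathcal E(v_{E_1,\phi_1},v_{E_2,\phi_2}).
\]
\end{thm}

\begin{thm}\label{gauss}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item (Royen \cite{Royen}.) Under a centered Gaussian measure on a separable Banach space, the probability of an intersection of closed symmetric convex sets is at least the product of their probabilities.
\item (Kuelbs and Li \cite{KL}.) For all $\eta,a>0$,
\[
\Ent(2\eta/a)\le\SB(\eta)+a^2/2,\qquad\Ent\big(\eta/\sqrt{2\SB(\eta)}\big)\ge\SB(2\eta)-\log2 .
\]
\end{enumerate}
\end{thm}

\end{document}
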